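\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Coverings by congruent tetrahedra]{Double-lattice coverings by simplices and a thin covering of space by regular tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that congruent regular tetrahedra cover $\R^3$ with density $25/24$.
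The bound in use since the work of Conway and Torquato in 2006 is $9/8$.
Our covering consists of the translates of a tetrahedron $T$ and of $-T$
along one lattice. It comes from a criterion which gives every $n$-simplex
a double-lattice covering of density $((n+2)/2)^{n-1}/n!$.
We also prove a matching lower bound for a class of coverings which need
not be periodic. If translates of $T$ and $-T$ cover space, no three have a
common interior point, and no translate of $T$ overlaps a translate of $-T$,
then the density is at least $25/24$. Without these restrictions on
overlaps, our covering is locally optimal under independent small
translations of all its members and small deformations of its lattice.
\end{abstract}
\maketitle

\section{Introduction}

Congruent regular tetrahedra do not tile $\R^3$. How much must they overlap
in order to cover it? Let $B_R$ be the ball of radius $R$ about the origin
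in $\R^n$. The \emph{density} of a locally finite family $\mathcal F$ of
congruent copies of a convex body $K$ is
\[
 \theta(\mathcal F)=\liminf_{R\to\infty}
 \frac{\#\{S\in\mathcal F:S\subset B_R\}\,\vol(K)}{\vol(B_R)} .
\]
Its infimum over all such coverings of $\R^n$ is the \emph{congruent
covering density} $\theta^c(K)$. Allowing only translates, or only lattice
translates, gives $\theta^t(K)$ and $\theta^l(K)$. Write $T_n$ for a regular
$n$-simplex and $\Delta=\conv(0,e_1,e_2,e_3)$.

Finding $\theta^c(T_3)$ is the covering counterpart of the question on
packing tetrahedra in Hilbert's eighteenth problem (see~\cite{LZ}).
In 2006 Conway and Torquato~\cite{CT} took up both questions. Their
packings had density about $0.717$, and within four years a series of
constructions raised this to the value $4000/4671$ of Chen, Engel, and
Glotzer~\cite{CEG}. For coverings they proved
\[
                         \theta^c(T_3)\le\frac98 ,
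\]
which is still the bound quoted by Li, Fu, and Zhang~\cite{LFZ} in 2024.
A better one is implicit in the work of Damasceno, Engel, and
Glotzer~\cite{DEG}, who reported in 2012 that a regular tetrahedron
truncated at a quarter of each edge tiles space. Putting the corners back
gives density $16/15$. We know of no thinner covering in the literature.

Coverings by translates are much less economical. Xue~\cite{Xue} recently
proved that $\theta^l(T_3)=125/63$, settling a conjecture of Dougherty and
Faber~\cite{DF}. Wang and Xue~\cite{WX} then obtained
\begin{equation}\label{eq:WX}
 \theta^t(T_n)\ge(n+1)\Bigl(\frac n{n+1}\Bigr)^n>\frac{n+1}{e},
\end{equation}
and in particular $\theta^t(T_3)\ge27/16$.

\subsection{A double-lattice covering}
A \emph{double-lattice covering} by $K$ consists of the translates of $K$
along a lattice and the translates of $-K$ along a coset of that lattice.
Such coverings are preserved by affine maps. The optimal lattice covering
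in~\cite{Xue} comes from an abelian Cayley digraph of small diameter. In
Section~\ref{sec:criterion} we replace the diameter condition by a
two-sided one, in which each group element may be reached either forwards
from one vertex or backwards from another. This yields double-lattice
coverings.

\begin{theorem}\label{thm:cover}
For $n\ge2$, every $n$-simplex has a double-lattice covering of density
\[
                 d_n=\frac1{n!}\Bigl(\frac{n+2}2\Bigr)^{n-1}.
\]
In particular
\[
                         \theta^c(T_3)\le\frac{25}{24}.
\]
\end{theorem}

In dimension three the covering is an affine image of
\begin{equation}\label{eq:explicit}
 \R^3=\bigl(\Lambda+\tfrac52\Delta\bigr)\cup\bigl(\Lambda-\tfrac52\Delta\bigr),
 \qquad
 \Lambda=\{x\in\Z^3:x_1+2x_2+3x_3\equiv0\ (\mathrm{mod}\ 5)\}.
\end{equation}
Its density exceeds one by a third as much as that of the Conway--Torquato
covering. The next values are $d_4=9/8$, $d_5=2401/1920$ and $d_6=64/45$.
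For large $n$ the theorem is weaker than Rogers' bound $O(n\log n)$
for translates~\cite{Rogers}. In low dimensions it beats every covering by
translates.

\begin{corollary}\label{cor:strict}
For $3\le n\le13$ one has $\theta^c(T_n)<\theta^t(T_n)$.
\end{corollary}

\subsection{Lower bounds for the tetrahedron}
Two bodies \emph{overlap} if they have a common interior point. Call a
covering by translates of a tetrahedron $T$ and of $-T$ \emph{simple} if
no three members have a common interior point and no translate of $T$
overlaps a translate of $-T$. No periodicity is assumed, and the two
orientations may occur in any proportion.

\begin{theorem}\label{thm:simple}
Every simple covering of $\R^3$ by translates of $T$ and $-T$ has density
at least $25/24$. The covering~\eqref{eq:explicit} is simple and attains
this bound.
\end{theorem}

Two overlapping members of a simple covering meet in a smaller homothetic
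tetrahedron. An edge functional in the manner of
Hadwiger~\cite{Hadwiger} shows that the ratios of these small tetrahedra
add up to one per member. We then prove that there are at most five of them
per member. The second step is a geometric, nonperiodic analogue of
Bresinsky's theorem~\cite{Bresinsky} that a symmetric numerical semigroup
with four generators has at most five defining relations. That theorem is
not used in the proof.

Near~\eqref{eq:explicit} we can allow overlaps of every kind.

\begin{theorem}\label{thm:local}
There is $\varepsilon>0$ with the following property. Let $A$ be a linear
map of $\R^3$ with $\|A-I\|\le\varepsilon$, and for each $z\in\Lambda$ let
$u_z,v_z$ be vectors of length at most $\varepsilon$. If the tetrahedra
\[
 Az+u_z+\tfrac52\Delta,\qquad Az+v_z-\tfrac52\Delta\qquad(z\in\Lambda)
\]
cover $\R^3$, then their density is at least $25/24$, with equality only
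if $A=I$.
\end{theorem}

Forcade and Lamoreaux~\cite{FL} proved the corresponding local statement,
within lattices, for the covering of density $125/63$.
Our lower bounds do not determine $\theta^c(T_3)$. We expect $25/24$ to be
optimal among all coverings by translates of $T$ and $-T$, but we have not
proved this, even for arbitrary double lattices. None of the proofs below
uses a computer.

\section{Double-lattice coverings from finite groups}\label{sec:criterion}

\subsection{A criterion}
We compare vectors of $\R^{n+1}$ coordinatewise and write
$|y|=\sum_iy_i$ for the signed coordinate sum. Put $\one=(1,\dots,1)$.
Let $G$ be a finite abelian group, and let $a_1,\dots,a_{n+1}\in G$ be
elements whose differences generate $G$. Define
\[
 \sigma(u)=\sum_iu_ia_i\quad(u\in\Z^{n+1}),\qquad
 G_k=\{\sigma(p):p\in\Z^{n+1},\ p\ge0,\ |p|=k\}.
\]
Thus $G_k$ consists of the sums of exactly $k$ of the $a_i$, with
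repetition allowed. In particular $G_0=\{0\}$, and $G_k$ is empty for $k<0$.

Fix $c\in G$ and $r>0$ with $2r\in\Z$, and put $h=2r-n-1$. Set
\[
\begin{aligned}
 L&=\{z\in\Z^{n+1}:|z|=0,\ \sigma(z)=0\},\\
 M&=\{w\in\Z^{n+1}:|w|=2r,\ \sigma(w)=c+\sigma(\one)\}.
\end{aligned}
\]
The map $\sigma$ takes the integer vectors of any fixed coordinate sum
onto $G$. Hence $L$ has index $\#G$ among the integer vectors of sum zero,
and $M$ is a coset of $L$. In the hyperplane $H_r=\{y:|y|=r\}$ consider
\begin{equation}\label{eq:family}
 S_z^+=\{y\in H_r:y\ge z\}\quad(z\in L),\qquad
 S_w^-=\{y\in H_r:y\le w\}\quad(w\in M).
\end{equation}
These are the $n$-simplices $z+S_0^+$ and $w-S_0^+$. After the last
coordinate is dropped, each has volume $r^n/n!$ and $L$ has covolume $\#G$.
The density of the family is therefore
\begin{equation}\label{eq:density}
                         \frac{2r^n}{n!\,\#G}.
\end{equation}

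\begin{proposition}\label{prop:criterion}
The simplices~\eqref{eq:family} cover $H_r$ if and only if
\begin{equation}\label{eq:two-sided}
                         G_k\cup(c-G_{h-k})=G
\end{equation}
for every integer $k$ with $r-n-1<k<r$. If all these unions are disjoint,
no $S_z^+$ overlaps an $S_w^-$.
\end{proposition}

\begin{proof}
The union of the simplices is closed, so it is enough to consider points
$y\in H_r$ with no integer coordinate. Let $u=\lfloor y\rfloor$, taken
coordinatewise, and $k=|u|$. The vectors $u$ arising in this way are
exactly the integer vectors with $r-n-1<|u|<r$.

For $z\in L$, the inequality $z\le y$ says that $p=u-z$ is nonnegative.
Hence the simplices $S_z^+$ containing $y$ correspond bijectively to the
integer solutions of
\begin{equation}\label{eq:plus}
                 p\ge0,\qquad |p|=k,\qquad \sigma(p)=\sigma(u).
\end{equation}
For $w\in M$, the inequality $y\le w$ says that $p=w-u-\one$ is
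nonnegative. Hence the simplices $S_w^-$ containing $y$ correspond to the
integer solutions of
\begin{equation}\label{eq:minus}
               p\ge0,\qquad |p|=h-k,\qquad \sigma(p)=c-\sigma(u).
\end{equation}
The first system is solvable when $\sigma(u)\in G_k$, and the second when
$\sigma(u)\in c-G_{h-k}$, and in no other case. For each $k$ the element
$\sigma(u)$ runs through all of $G$. Both assertions follow.
\end{proof}

For example, take the trivial group with $n=3$ and $r=3/2$. Then $h=-1$,
so exactly one of $k$ and $h-k$ is nonnegative. The criterion holds, and
\eqref{eq:density} returns the density $9/8$ of~\cite{CT}.

\subsection{The cyclic group of order $n+2$}
We use the homomorphism behind the classical tiling of $\Z^{n+1}$ by the
semicross $\{0,e_1,\dots,e_{n+1}\}$ (see Stein~\cite{Stein}).

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Take $G=\Z/(n+2)\Z$, $a_i=i$, $c=0$ and $r=(n+2)/2$. Then $h=1$ and
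$G_1=G\setminus\{0\}$. Any $g\in G$ is a sum $a+(g-a)$ of two nonzero
elements, as we see by choosing $a\notin\{0,g\}$. Thus $G_k=G$ for all
$k\ge2$. The two sets in~\eqref{eq:two-sided} are as follows.
\[
\begin{array}{c|cccc}
          &k\le-1&k=0&k=1&k\ge2\\ \hline
 G_k      &\varnothing&\{0\}&G\setminus\{0\}&G\\
 -G_{1-k} &G&G\setminus\{0\}&\{0\}&\varnothing
\end{array}
\]
In each column they partition $G$. Proposition~\ref{prop:criterion}
gives a covering, whose density~\eqref{eq:density} equals $d_n$.
An affine map carries $S_0^+$ to any prescribed $n$-simplex.
Since $-T_3$ is congruent to $T_3$, we obtain $\theta^c(T_3)\le d_3=25/24$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strict}]
Put $b_n=d_n/(n+1)$. The ratio
$b_{n+1}/b_n=\frac12\bigl(1+\frac1{n+2}\bigr)^n$ increases with $n$.
So the largest of $b_3,\dots,b_{13}$ is $b_3=25/96$ or $b_{13}<0.364$.
Both are less than $1/e$, and~\eqref{eq:WX} applies.
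\end{proof}

\subsection{The covering in dimension three}\label{sec:three}
For $n=3$ we have $\sigma(\one)=0$. Every $z\in L\cup M$ has
$|z|\equiv0\pmod5$, so that $\sigma(z)=-(3z_1+2z_2+z_3)$ in $\Z/5\Z$.
The projection $y\mapsto(y_3,y_2,y_1)$ thus takes both $L$ and $M$ onto
$\Lambda$, and takes~\eqref{eq:family} to~\eqref{eq:explicit}.

This covering is simple. By the table and
Proposition~\ref{prop:criterion}, members of opposite orientations do not
overlap. Only the values $k=-1,0,1,2$ occur. For $k=0,1$ the systems
\eqref{eq:plus} and~\eqref{eq:minus} have one solution between them.
For $k=-1,2$ they have two, because the ten unordered pairs of nonzero
residues represent each residue twice:
\begin{equation}\label{eq:five}
 1+4\equiv2+3,\quad 3+3\equiv2+4,\quad 1+1\equiv3+4,\quad
 4+4\equiv1+2,\quad 2+2\equiv1+3 .
\end{equation}
Hence no three members have a common interior point.

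\section{The density of a simple covering}\label{sec:simple}

\subsection{Overlaps and chambers}
After an affine map we work in $H_0=\{y\in\R^4:|y|=0\}$. For $t>0$, call
\[
 \{y\in H_0:y\ge a\}\quad(|a|=-t),\qquad
 \{y\in H_0:y\le a\}\quad(|a|=t)
\]
a \emph{positive} and a \emph{negative} tetrahedron of \emph{size} $t$,
respectively. In both cases $a$ is its \emph{defining vector}, and facet $i$
lies in the plane $y_i=a_i$. Normalize volume so that size $t$ gives
volume $t^3$.

Fix a simple covering whose members are positive and negative tetrahedra
of size one. Deleting repetitions leaves a simple covering and does not
increase the density, so we assume that the members are distinct.
An \emph{overlap} is the intersection $O$ of two overlapping members.
These have the same sign. Thus $O$ is a tetrahedron of that sign, whose
defining vector is the coordinatewise maximum or minimum of theirs.
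Write $t(O)$ for its size. Overlaps of different pairs have disjoint
interiors, and outside the facet planes of the members we have
\begin{equation}\label{eq:indicator}
                 \sum_S\chi_S=1+\sum_O\chi_O ,
\end{equation}
where $S$ runs through the members and $\chi$ denotes the indicator function.

Let $N$ and $Q$ be the numbers of members and of overlaps contained in
$B_R\subset H_0$. Almost every point lies in at most two members. By
comparing volumes, a unit ball therefore meets a bounded number of members,
and hence a bounded number of overlaps. So only $O(R^2)$ members and
overlaps meet the boundary of $B_R$. Integrating~\eqref{eq:indicator} gives
\begin{equation}\label{eq:volume}
              N=\vol(B_R)+\sum_{O\subset B_R}t(O)^3+O(R^2).
\end{equation}

To describe the covering near a point $p$, let the \emph{tight set} $I(S)$
of a tetrahedron $S\ni p$ be the set of indices of its facets through $p$.
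It has at most three elements, and it has three exactly when $p$ is a vertex
of $S$. For each nonempty proper subset $J$ of $\{1,2,3,4\}$, the
\emph{chamber} $C_J$ consists of the points $y\in H_0$ near $p$ with
\[
       y_i>p_i\quad(i\in J),\qquad y_i<p_i\quad(i\notin J).
\]
It is open and nonempty. In a small enough neighbourhood of $p$, each member
or overlap either contains $C_J$ or misses it. For $S\ni p$,
\begin{equation}\label{eq:chamber}
 C_J\subset S\quad\Longleftrightarrow\quad
 \begin{cases}
   I(S)\subset J,&S\text{ positive},\\
   I(S)\cap J=\varnothing,&S\text{ negative}.
 \end{cases}
\end{equation}
Every chamber lies in one or two members, and in the latter case they have
the same sign.

\begin{lemma}\label{lem:meet}
If a positive member $S$ and a negative member $V$ contain $p$, their tight
sets at $p$ intersect.
\end{lemma}

\begin{proof}
Suppose they are disjoint. Take $J=I(S)$ if this set is nonempty, and
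otherwise let $J$ consist of one index outside $I(V)$.
By~\eqref{eq:chamber}, both members contain $C_J$, a contradiction.
\end{proof}

\subsection{The sum of the sizes}

\begin{lemma}\label{lem:sizes}
We have $\sum_{O\subset B_R}t(O)=N+O(R^2)$.
\end{lemma}

\begin{proof}
In each positive or negative tetrahedron, mark the edge common to facets
$1$ and $2$. Its length, measured by the coordinate $y_3$, is the size of
the tetrahedron. Let $p$ lie outside the planes of the third and fourth
facets of all members. Then every tight set at $p$, of a member or of an
overlap, is contained in $\{1,2\}$. For a function $f$ which is constant on
each chamber at $p$, put
\[
 D_pf=f(C_{\{1,2\}})-f(C_{\{1\}})-f(C_{\{2\}})+f(C_{\{3\}}).
\]
By~\eqref{eq:chamber}, a member or overlap $S$ of either sign has
$D_p\chi_S=1$ if $p\in S$ and $I(S)=\{1,2\}$, and $D_p\chi_S=0$ otherwise.
Also $D_p1=0$. Applying $D_p$ to~\eqref{eq:indicator}, we find that $p$
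lies on equally many marked edges of members and of overlaps.

The excluded planes meet each marked edge in a countable set. Hence the
marked edges of the members and those of the overlaps have the same total
length inside $B_R$. The tetrahedra meeting the boundary of $B_R$
contribute $O(R^2)$ to these lengths.
\end{proof}

\subsection{The number of overlaps}
Let $O=S\cap S'$, and let $p$ be the vertex of $O$ opposite facet $l$.
The tight sets at $p$ satisfy
$I(S)\cup I(S')=\{1,2,3,4\}\setminus\{l\}$. There are three possibilities.
\begin{enumerate}
\item One of them has three elements. Then $p$ is a vertex of that member,
and we call it a \emph{corner} of $O$. The other has fewer elements,
since $S\ne S'$.
\item They have the form $\{i,j\}$ and $\{k\}$. An edge of one member
passes through a facet of the other, and we call $p$ \emph{transversal}.
\item They have the form $\{i,k\}$ and $\{j,k\}$. Two edges cross in a
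common facet plane, and we call $p$ \emph{coplanar}.
\end{enumerate}
Write $v(O)$, $g(O)$ and $c(O)$ for the numbers of vertices of these three
kinds.

\begin{lemma}\label{lem:one-overlap}
Every overlap satisfies $5v(O)+g(O)-c(O)\ge4$.
\end{lemma}

\begin{proof}
By the symmetry $y\mapsto-y$ we may suppose that $S,S'$ are positive, with
defining vectors $a,a'$. At the vertex of $O$ opposite facet $l$,
\[
 I(S)=\{i\ne l:a_i\ge a_i'\},\qquad I(S')=\{i\ne l:a_i\le a_i'\}.
\]
The vector $a-a'$ is nonzero and has sum zero. Up to permuting coordinates
and exchanging $S$ with $S'$, it has one of four sign patterns.
Letting $l$ run from $1$ to $4$ gives the following counts.
\[
\begin{array}{c|ccc|c}
 \text{signs of }a-a'&v&g&c&5v+g-c\\ \hline
 (+,+,-,-)&0&4&0&4\\
 (+,-,-,-)&1&3&0&8\\
 (+,-,-,0)&1&1&2&4\\
 (+,-,0,0)&2&0&2&8
\end{array}
\]
The last column proves the lemma.
\end{proof}

At each of its vertices a member contains exactly one chamber. Call this
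vertex of the member \emph{free} if no other member contains that chamber.
If another member does, it is unique and has the same sign, and its tight
set is contained in that of the first. The vertex is then a corner of their
overlap. Conversely every corner arises in this way. Thus the corners of
overlaps correspond bijectively to the vertices of members which are not
free.

For a point $p$, let $g(p)$ and $c(p)$ count the overlaps which have $p$
as a transversal and as a coplanar vertex. Let $f(p)$ count the members
which have $p$ as a free vertex. The next lemma records how the space
beside a transversal vertex can be covered.

\begin{lemma}\label{lem:one-point}
At every point $p$ we have $g(p)\le c(p)+4f(p)$.
\end{lemma}

\begin{proof}
Suppose that $g(p)>0$. After a reflection and a permutation of coordinates,
there are positive members $S,S'$ through $p$ with
\[
                    I(S)=\{1,2\},\qquad I(S')=\{3\}.
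\]
Both contain $C_{\{1,2,3\}}$, so no other member does.
By Lemma~\ref{lem:meet}, the tight set of any negative member through $p$
contains $3$ and meets $\{1,2\}$. It is not a singleton, so $p$ is not a
transversal vertex of a negative overlap. A positive overlap with vertex
$p$ contains one of the four chambers $C_J$ with $\#J=3$. Since overlaps
have disjoint interiors, $g(p)\le4$. The assertion follows if $f(p)\ge1$,
and we assume from now on that $f(p)=0$.

Consider the chamber $C_{\{1\}}$. It lies in neither $S$ nor $S'$.
Any other positive member containing it would contain $C_{\{1,2,3\}}$,
which is impossible. Hence it is covered, and covered only by negative
members. Their tight sets avoid $1$, so each is $\{2,3\}$ or $\{2,3,4\}$.
At most one negative member has tight set $\{2,3,4\}$, because this
condition fixes one of its vertices. That member cannot be the only one
containing $C_{\{1\}}$, since $f(p)=0$. So there is a negative member $V$
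with $I(V)=\{2,3\}$.

The same argument for $C_{\{2\}}$ gives a negative member $V'$ with
$I(V')=\{1,3\}$. Both $V$ and $V'$ contain $C_{\{4\}}$. Thus $V\cap V'$ is an
overlap with a coplanar vertex at $p$, and $c(p)\ge1$.

Finally, Lemma~\ref{lem:meet} applied to $V$ and $V'$ shows that the tight
set of each positive member through $p$ contains $3$ or contains $\{1,2\}$.
Two positive members giving a transversal vertex at $p$ must therefore
have tight sets $\{3\}$ and $\{1,2\}$. Both contain $C_{\{1,2,3\}}$, so they
are $S'$ and $S$. Hence $g(p)=1\le c(p)$.
\end{proof}

\begin{proposition}\label{prop:count}
We have $Q\le5N+O(R^2)$.
\end{proposition}

\begin{proof}
Put $F=\sum_{p\in B_R}f(p)$. Each member has four vertices, and those
which are not free correspond to corners. Therefore
\[
                 \sum_{O\subset B_R}v(O)=4N-F+O(R^2).
\]
Summing Lemma~\ref{lem:one-point} over $p\in B_R$ gives
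\[
             \sum_{O\subset B_R}\bigl(g(O)-c(O)\bigr)\le4F+O(R^2).
\]
Lemma~\ref{lem:one-overlap} now yields
$4Q\le5(4N-F)+4F+O(R^2)\le20N+O(R^2)$.
\end{proof}

\subsection{The sharp bound}
\begin{proof}[Proof of Theorem~\ref{thm:simple}]
For $t\ge0$,
\[
 t^3-\frac3{25}\,t+\frac2{125}
   =\Bigl(t-\frac15\Bigr)^2\Bigl(t+\frac25\Bigr)\ge0 .
\]
Sum this inequality over the overlaps in $B_R$. By Lemma~\ref{lem:sizes}
and Proposition~\ref{prop:count},
\[
 \sum_{O\subset B_R}t(O)^3\ge\frac3{25}N-\frac2{125}\cdot5N-O(R^2)
                          =\frac N{25}-O(R^2).
\]
Then~\eqref{eq:volume} gives $\frac{24}{25}N\ge\vol(B_R)-O(R^2)$.
Dividing by $\vol(B_R)$ and letting $R\to\infty$ proves the lower bound.
Section~\ref{sec:three} shows that it is attained.
\end{proof}

In~\eqref{eq:explicit} every overlap has size $1/5$. The five
relations~\eqref{eq:five} give the five translation classes of overlaps
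of each sign. The first has the sign pattern $(+,+,-,-)$, and the other
four have the pattern $(+,-,-,0)$ up to order.

\section{Local optimality}\label{sec:local}

Return to the notation of Section~\ref{sec:three}, so that
\[
 L=\{z\in\Z^4:|z|=0,\ \sigma(z)=0\},\qquad M=L+5e_4,\qquad
 \sigma(z)=\sum_i iz_i\in\Z/5\Z .
\]
In this section the coordinate indices $1,2,3,4$ are read as nonzero
residues modulo five.

\subsection{Eight contacts}
For each $i$ the two vectors
\begin{equation}\label{eq:contacts}
       w^i=2e_{2i}+e_{3i}+2e_{4i},\qquad
       \widetilde w^{\,i}=e_{2i}+3e_{3i}+e_{4i}
\end{equation}
have coordinate sum five and $\sigma$-value $15i=0$. They belong to $M$,
and their $i$th coordinate is zero.

\begin{lemma}\label{lem:contact}
Let $w$ be $w^i$ or $\widetilde w^{\,i}$. There is a point on facet $i$ of
$S_0^+$ and on facet $i$ of $S_w^-$ which lies in no other member
of~\eqref{eq:family}.
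\end{lemma}

\begin{proof}
Choose $j$ with $w_j\ge2$, and put $y=e_j+\frac12\sum_{k\ne i}e_k$.
Then $|y|=5/2$, $0\le y\le w$ and $y_i=w_i=0$, so $y$ lies on both facets.
If $z\in L$ and $z\le y$, then $z\le e_j$, and so $z=e_j-e_k$ for some $k$.
The condition $\sigma(z)=0$ forces $z=0$. If $w'\in M$ and $w'\ge y$, then
$w'=\lceil y\rceil+e_k$ for some $k$, since $|\lceil y\rceil|=4$.
These four vectors have different $\sigma$-values. Hence $w'=w$.
\end{proof}

\subsection{A determinant inequality}

\begin{lemma}\label{lem:det}
Let $E$ be a real $4\times4$ matrix with zero column sums such that
\[
          p_i:=(Ew^i)_i\ge0,\qquad q_i:=(E\widetilde w^{\,i})_i\ge0
          \qquad(1\le i\le4).
\]
If $E$ is nonzero and $\|E\|$ is less than a suitable absolute constant,
then $\det(I+E)<1$.
\end{lemma}

\begin{proof}
Put $s_i=(E_{i,2i}-E_{i,4i})/2$ and $\rho=\sum_i(p_i+q_i)$.
The twelve numbers $p_i,q_i,s_i$ determine the off-diagonal entries of $E$.
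They are therefore linear coordinates on the matrices with zero column
sums. By~\eqref{eq:contacts}, $2p_i+q_i=5\sum_{j\ne i}E_{ij}$. All the
entries of $E$ add up to zero, so
\begin{equation}\label{eq:trace}
             \tr E=-\frac15\sum_i(2p_i+q_i)\le-\frac\rho5 .
\end{equation}

If all $p_i$ and $q_i$ vanish, then
\[
 E_{i,2i}=s_i,\qquad E_{i,3i}=0,\qquad E_{i,4i}=-s_i,\qquad
 E_{ii}=s_{4i}-s_{3i}.
\]
In that case
\[
 \tr E^2=\sum_i(s_{4i}-s_{3i})^2+\sum_is_is_{4i}
        =\sum_is_i^2+(s_1+s_4-s_2-s_3)^2\ge\|s\|^2 .
\]
Since $\tr E^2$ is a quadratic form and the $p_i,q_i$ are nonnegative,
it follows in general that $\tr E^2\ge\|s\|^2-O(\rho\|E\|)$.
For small $E$ we also have $\|E\|^2=O(\rho+\|s\|^2)$.
Together with~\eqref{eq:trace}, these estimates give
\[
\begin{aligned}
 \log\det(I+E)&=\tr E-\tfrac12\tr E^2+O(\|E\|^3)\\
   &\le-\frac\rho5-\frac{\|s\|^2}2+O\bigl(\|E\|\,(\rho+\|s\|^2)\bigr).
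\end{aligned}
\]
The right side is negative when $E$ is small and nonzero.
\end{proof}

\subsection{Averaging the displacements}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
Identify $\R^3$ with $H_0$ by the projection of Section~\ref{sec:three}.
Let $E_0:\R^4\to H_0$ be the linear map which equals $A-I$ on $H_0$ and
sends $e_4$ to zero. The perturbed family is obtained
from~\eqref{eq:family} by translating the member indexed by $x\in L\cup M$
through $E_0x+u(x)$, where $u(x)\in H_0$ is $O(\varepsilon)$ uniformly
in $x$.

Fix $z\in L$, let $w$ be $w^i$ or $\widetilde w^{\,i}$, and take the point
$y$ of Lemma~\ref{lem:contact}. Before the perturbation, a ball of fixed
radius about $z+y$ meets only $S_z^+$ and $S_{z+w}^-$. Relative to the
common translation $E_0z$, a member at distance $d$ from $z+y$ moves by
$O(\varepsilon(1+d))$. So for small $\varepsilon$, independent of $z$, the
ball of half that radius about $z+y+E_0z$ meets only the images of these two
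members. Their $i$th facet planes pass within $O(\varepsilon)$ of its centre.
Since the ball is covered, no gap opens between these planes. This means that
\begin{equation}\label{eq:no-gap}
                  (E_0w)_i+u(z+w)_i-u(z)_i\ge0 .
\end{equation}

Choose radii $R\to\infty$ along which the averages of $u(z)$ and of
$u(z+5e_4)$ over $z\in L\cap B_R$ converge, say to $u^+$ and $u^-$.
The function $u$ is bounded and $w-5e_4\in L$. Hence the average of $u(z+w)$
also tends to $u^-$, for each of the eight vectors $w$. Define
\[
                  Ex=E_0x+\frac{|x|}5\,(u^--u^+).
\]
This matrix has zero column sums and norm $O(\varepsilon)$.
Averaging~\eqref{eq:no-gap} gives $(Ew)_i\ge0$, so Lemma~\ref{lem:det}
applies.

The map $I+E$ equals $A$ on $H_0$ and induces the identity on $\R^4/H_0$.
Thus $\det A=\det(I+E)\le1$. Equality forces $E=0$ and hence $A=I$.
The density of the perturbed family is $25/(24\det A)$, which proves the
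theorem.
\end{proof}

\end{document}
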